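\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\P}{\mathbf{P}}

\title{Gladkov's Three-Point Inequality and Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gladkov used decision trees to prove that
$\P(abc)^2\le 8\P(ab)\P(ac)\P(bc)$ for Bernoulli bond percolation on any graph.
We give a one-page proof by induction on the number of edges. It uses only
independence and the concavity of the geometric mean, and it lowers the
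constant from $8$ to $4$.
\end{abstract}

\section{Introduction}

Few estimates on connection probabilities are valid for every graph. The
classical ones come from the Harris--Kleitman (HK) inequality \cite{Ha,Kl} and
the van den Berg--Kesten (vdBK) inequality \cite{BK}. In 2024, Gladkov found a
new one. Let $G=(V,E)$ be a locally finite connected graph whose edges are open
independently, with arbitrary probabilities $p_e$. Write $ab$ and $abc$ for the
events that the listed vertices lie in one open cluster. He proved
\cite[Theorems~1.1 and~6.2]{Gl} that
\begin{equation}\label{eq:gladkov}
\P(abc)^2\le 8\,\P(ab)\P(ac)\P(bc)
\qquad\text{and}\qquad
\P(abc)^2\le 2\,\P(ab\cup ac)^2\,\P(bc).
\end{equation}
The first inequality bounds the ratio $\P(abc)/\sqrt{\P(ab)\P(ac)\P(bc)}$
studied by Delfino and Viti \cite{DV}. Hutchcroft has since applied it to
critical long-range percolation \cite{Hu1,Hu2}.

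Gladkov's proof builds on his work with Zimin \cite{GZ}. It runs a depth-first
search from $a$ and completes the revealed edges to two configurations. The
probability that $abc$ holds in both is bounded from below by the
Cauchy--Schwarz inequality. It is bounded from above by splitting the search
path and applying a decision tree version of the vdBK inequality, which has to
be proved first. Hutchcroft's $k$-point extension \cite[Theorem~II.3.1]{Hu2}
follows the same route, and we know of no other proof of \eqref{eq:gladkov}.

In this paper we prove a stronger statement with a single configuration, no
search procedure and no correlation inequality.

\begin{theorem}[see Theorem~\ref{thm:full}]\label{thm:main}
For any vertices $a$, $b$, $c$ of $G$,
\begin{equation}\label{eq:main}
\P(abc)^2\le 4\,\P(ab)\P(ac)\P(bc)
\qquad\text{and}\qquad
\P(abc)^2\le \tfrac32\,\P(ab\cup ac)^2\,\P(bc).
\end{equation}
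\end{theorem}

Here is the idea. Put $m=\sqrt{\P(ab)\P(ac)}$ and $r=\sqrt{\P(bc)}$, so that the
goal is $\P(abc)\le 2rm$. It is easy to show that $\P(abc)\le m^2+r^2$, where
$r^2$ accounts only for the paths from $b$ to $c$ that avoid $a$. This is enough
when $m=r$. Now freeze $r$ and vary the probability of an edge at $a$, which
does not affect those paths. By concavity, only the extreme positions need to
be checked: the edge is deleted, the edge is contracted, or $m$ has reached $r$.

The easy bound and deletion--contraction are both standard, and growing the
cluster of $a$ one edge at a time is also the starting point of \cite{Gl}. The
new step is the reduction to $m=r$.

Section~\ref{sec:notation} fixes the notation. We prove the easy bound in
Section~\ref{sec:additive} and carry out the induction in
Section~\ref{sec:concavity}. In Section~\ref{sec:DV} we deduce
Theorem~\ref{thm:main}, recover a second theorem of \cite{Gl}, and extend the
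first inequality in \eqref{eq:main} to the FK--Ising model.
Section~\ref{sec:open} concerns the best constant.

\section{Definitions and notation}\label{sec:notation}

As in \cite{GZ,Gl}, vertical bars separate different clusters. For example,
$ab|c$ is the event that $a$ is connected to $b$ but not to $c$.

In Sections~\ref{sec:additive} and~\ref{sec:concavity} the graph $G$ is finite.
It may be disconnected and may have parallel edges, and the vertices $a$, $b$,
$c$ may coincide. Loops are discarded. We write $G-S$ for $G$ with the vertex
set $S$ removed, and $G-e$ and $G/e$ for $G$ with the edge $e$ deleted and
contracted, respectively.

\begin{definition}
Let $W$ be the event that $b$ and $c$ are joined by an open path that does not
contain $a$. In particular, $W$ is empty if $a\in\{b,c\}$. Put
\[
t=\P(abc),\qquad m=\sqrt{\P(ab)\P(ac)},\qquad w=\P(W).
\]
\end{definition}

\section{An additive inequality}\label{sec:additive}

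The vdBK inequality gives $t\le m^2+w$ at once, and this would suffice for the
constant $4$. The standard device of conditioning on a cluster gives slightly
more and keeps the proof self-contained.

\begin{lemma}\label{lm:additive}
Let $G$ be finite and $a\notin\{b,c\}$. Then $t\le m^2+(1-m)w$.
\end{lemma}

\begin{proof}
By the symmetry between $b$ and $c$, we may assume $\P(ac)\ge m$. Let $K$ be the
vertex set of the cluster of $b$ in $G-a$. The events
$B_S=ab\cap\{K=S\}$, for $S\subseteq V\setminus\{a,c\}$, partition
$ab\setminus W$.

The event $B_S$ says that $K=S$ and some edge from $S$ to $a$ is open, so it
depends only on the edges with an end in $S$. On $B_S$, every open edge leaving
$S$ ends at $a$, so $ac$ holds if and only if $a$ and $c$ are connected in
$G-S$. By independence,
\[
\P(B_S\cap ac)=\P(B_S)\,\P(ac\text{ in }G-S)\le \P(B_S)\,\P(ac).
\]
Put $h=\P(ab\cap W)=\P(abc\cap W)$. Summing over $S$ gives
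$t-h\le(\P(ab)-h)\,\P(ac)$. Hence
\[
t\le m^2+\big(1-\P(ac)\big)h\le m^2+(1-m)w.\qedhere
\]
\end{proof}

\section{Approach via concavity}\label{sec:concavity}

\begin{mainlemma}\label{lm:main}
Fix $r\in[0,1]$. If $G$ is finite, $w\le r^2$ and $m\le r$, then
\[
t\le r(2-r)\,m.
\]
\end{mainlemma}

\begin{proof}
We induct on the number of edges. If $a\in\{b,c\}$ or $a$ is isolated, then
$t=m^2\le rm$, and we are done. This includes the graphs with no edges.

Otherwise, choose an edge $e=av$ and replace its probability $p_e$ by a variable
$s\in[0,1]$. The number $w$ does not depend on $s$, while $\P(ab)$, $\P(ac)$ and
$t$ are affine in $s$. The geometric mean of two nonnegative affine functions is
continuous and concave. Thus $m(s)$ is continuous and concave, and so is
\[
f(s)=r(2-r)\,m(s)-t(s).
\]
Let $I\subseteq[0,1]$ be the largest interval containing $p_e$ on which
$m(s)\le r$. It is closed, and may be a single point. We need $f(p_e)\ge0$. By
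concavity, it suffices to show $f(s)\ge0$ when $s$ is an endpoint of $I$. There
are three cases.

\begin{enumerate}
\item $s=0$: then $t(s)$ and $m(s)$ are the values for $G-e$. This graph has
fewer edges and the same $w$, so the induction hypothesis applies.

\item $s=1$: then $t(s)$ and $m(s)$ are the values for $G/e$, with the merged
vertex in the role of $a$. This graph has fewer edges. Its $w$ is no larger,
since a path from $b$ to $c$ must now avoid both $a$ and $v$. The induction
hypothesis applies again.

\item $0<s<1$: then $m(s)=r$ by the maximality of $I$, and
Lemma~\ref{lm:additive} gives
\[
t(s)\le r^2+(1-r)r^2=r(2-r)\,m(s).\qedhere
\]
\end{enumerate}
\end{proof}

\begin{remark}
The hypothesis is placed on $w$ because $\P(bc)$ itself can increase when $e$ is
contracted.
\end{remark}

\section[The Delfino--Viti ratio is at most 2]{The Delfino--Viti ratio is at most $2$}\label{sec:DV}

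\begin{theorem}[cf.\ Theorem~\ref{thm:main}]\label{thm:full}
Let $a$, $b$, $c$ be vertices of a finite or countable graph $G$. Then
\begin{equation}\label{eq:full}
\P(abc)\le\Big(2-\sqrt{\P(bc)}\Big)\sqrt{\P(ab)\P(ac)\P(bc)}.
\end{equation}
Consequently, both inequalities in \eqref{eq:main} hold.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:full}}

Put $r=\sqrt{\P(bc)}$, so that \eqref{eq:full} reads $t\le r(2-r)m$. Let $G$ be
finite. If $m>r$, then $t\le r^2\le rm$. If $m\le r$, then Main
Lemma~\ref{lm:main} applies, because $W\subseteq bc$. An infinite $G$ is an
increasing union of finite subgraphs containing $a$, $b$, $c$. Since paths are
finite, all four probabilities in \eqref{eq:full} converge along this sequence
to their values in $G$. This proves \eqref{eq:full}, and squaring gives the
first inequality in \eqref{eq:main}.

For the second, put $u=\P(ab\cup ac)$. Then $2m\le\P(ab)+\P(ac)=u+t$, so
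$2t\le r(2-r)(u+t)$. With $x=1-r$, this rearranges to
\[
t\le\frac{1+x}{1+x^2}\,ru.
\]
The fraction is largest at $x=\sqrt2-1$, where it equals
$(1+\sqrt2)/2<\sqrt{3/2}$. \qed

\subsection{Implications}

The proof of \eqref{eq:gladkov} is now complete, and we turn to two
by-products. The first is \cite[Theorem~1.3]{Gl}, which was conjectured in
\cite{GZ} and proved in \cite{Gl} by a separate argument with three decision
trees. We obtain the same value of $\delta$.

\begin{corollary}
For any vertices $a$, $b$, $c$,
\[
\P(abc)\,\P(b|c)^2\le 2\big(\P(ab|c)+\P(ac|b)\big).
\]
In particular, if $\P(ab|c)$ and $\P(ac|b)$ are both less than
$\delta=\varepsilon^3/4$, then $\P(abc)<\varepsilon$ or $\P(a|b|c)<\varepsilon$.
\end{corollary}

\begin{proof}
With $r=\sqrt{\P(bc)}$, inequality \eqref{eq:full} says that $m-t\ge(1-r)^2m$.
Also $m\ge t$ and $1-r\ge\frac12(1-r^2)=\frac12\P(b|c)$. Therefore
\[
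\P(ab|c)+\P(ac|b)=\P(ab)+\P(ac)-2t\ge2(m-t)\ge\tfrac12\,\P(b|c)^2\,t.
\]
The last claim follows from $\P(b|c)\ge\P(a|b|c)$.
\end{proof}

The second concerns the FK--Ising measure $\phi=\phi_G$ on a finite graph. It is
obtained by weighting $\P$ by $2^{\text{number of clusters}}$ and normalizing.
Van Engelenburg, Garban, Panis and Severo \cite[Section~4.6.1]{EGPS} mention a
version of Gladkov's inequality for this model without proving it, and use a
four-point bound instead.

\begin{theorem}\label{thm:ising}
For any vertices $a$, $b$, $c$ of a finite graph,
$\phi(abc)^2\le4\,\phi(ab)\phi(ac)\phi(bc)$.
\end{theorem}

\begin{proof}
By continuity, we may assume $p_e=1-\exp(-2J_e)$ with $0\le J_e<\infty$. We use
three classical facts about the Ising model with couplings $J_e$.
\begin{enumerate}
\item[(i)] In zero field, $\langle\sigma_u\sigma_v\rangle=\phi(uv)$
\cite[Theorem~1.16]{Gr}.
\item[(ii)] In zero field, $\langle\sigma_u\sigma_v\rangle$ is nondecreasing in
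each $J_e$ \cite{Gri}.
\item[(iii)] If the external fields at all vertices are nonnegative, then
$\langle\sigma_u\sigma_v\rangle-\langle\sigma_u\rangle\langle\sigma_v\rangle$ is
nonincreasing in each of them \cite{GHS}.
\end{enumerate}
Define $t$ and $m$ using $\phi$. Put $w=\phi_{G-a}(bc)$, with $w=0$ if
$a\in\{b,c\}$. Suppose $a\notin\{b,c\}$. Conditioning on $\sigma_a=+1$ preserves
the two-point functions and turns the edges at $a$ into nonnegative fields on
$G-a$. So (i) and (iii) give $\phi(bc)-m^2\le w$, and hence $t\le m^2+w$.

Now repeat the proof of Main Lemma~\ref{lm:main}, with this bound in place of
Lemma~\ref{lm:additive} and $2r$ in place of $r(2-r)$. As the variable, take
$s=\phi(e\text{ is open})$, which increases continuously from $0$ to $1$ with
$p_e$. Each connection probability equals $(1-s)\phi_{G-e}(\cdot)+s\phi_{G/e}(\cdot)$,
so it is affine in $s$. The number $w$ does not depend on $s$, and by (ii) it
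does not increase when $e$ is contracted. We conclude that $t\le2rm$ whenever
$w\le r^2$ and $m\le r$.

Finally, take $r^2=\phi(bc)$, which is at least $w$ by (ii). In the remaining
case $m>r$, we have $t\le r^2\le rm$ as before.
\end{proof}

\section{Open problems}\label{sec:open}

Let $C$ be the least constant such that $\P(abc)^2\le C\,\P(ab)\P(ac)\P(bc)$ on
all graphs. Theorem~\ref{thm:main} gives $C\le4$, and the triangle with all
$p_e=\frac12$ gives $C\ge\frac{128}{125}$. In a separate theorem
\cite[Theorem~6.1]{Gl}, Gladkov obtains the constant $2$ for planar graphs with
$a$, $b$, $c$ on a common face. Our argument makes no use of planarity and does
not recover that constant.

\begin{question}
Is $C\le2$?
\end{question}

\end{document}
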